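\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{Frobenius Comparison and Nicklasson's Conjecture for Forms of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

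\subjclass[2020]{13D40, 13A35, 14N07, 13E10}
\keywords{Nicklasson conjecture, Fr\"oberg conjecture, Hilbert functions, powers of forms, Frobenius powers, catalecticants, secant varieties}

\begin{document}

\begin{abstract}
Nicklasson conjectured that the $m$th powers of $s$ general forms of degree $d\ge2$ generate an ideal with the Hilbert series predicted by Fr\"oberg. We prove this in $n+1$ variables, for every $s>2^n$ and every exponent $m$, as soon as $d\ge m^{C(n)}$. In three variables no restriction on $s$ is needed, so for each exponent the conjecture holds for all but finitely many pairs $(s,d)$. The proof compares ordinary powers with Frobenius powers in two different characteristics, and removes the error of this comparison by creating and then releasing a base point. As consequences, these quotients have the weak Lefschetz property, and the varieties of $k$th powers, $k\ge3$, of forms of large degree are completely nondefective in any number of variables.
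\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\kk$ be an algebraically closed field of characteristic zero, let $n\ge2$, and put
$$
S=\kk[x_0,\ldots,x_n],
\quad
r_j=\dim_\kk S_j=\binom{j+n}{n}.
$$
For forms $G_1,\ldots,G_s\in S_d$ and an exponent $m$, the Hilbert function of $S/(G_1^m,\ldots,G_s^m)$ is determined by the ranks of the maps
$$
\Phi_t:S_t^s\longrightarrow S_{md+t},
\quad
(H_i)_i\longmapsto\sum_iH_iG_i^m.
$$
We call $t$ the coefficient degree. When $m$ is a prime power, reduction to positive characteristic controls these ranks away from the degree in which the source overtakes the target. This is the Frobenius dilation of Dinh--H\`a \cite{DinhHa}. Near that degree the Frobenius power typically has both a kernel and a cokernel, so the reduction cannot certify maximal rank. The purpose of this paper is to determine the ranks in the critical degrees as well, and for exponents that need not be prime powers.

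\medskip
\noindent\textbf{Powers of general forms and Nicklasson's conjecture.}
Let $[\,\cdot\,]_+$ denote truncation of a power series at its first nonpositive coefficient. Nicklasson \cite[Conjecture~2]{Nicklasson} conjectured that general forms $G_1,\ldots,G_s$ of degree $d\ge2$ satisfy
\begin{equation}\label{eq:Nicklasson}
\Hilb_{S/(G_1^m,\ldots,G_s^m)}(z)
=
\left[\frac{(1-z^{md})^s}{(1-z)^{n+1}}\right]_+.
\end{equation}
This implies Fr\"oberg's conjecture \cite{Froberg} for $s$ forms of degree $md$, which is a theorem of Anick \cite{Anick} in three variables. The formula fails for powers of five general linear forms in three variables. Shapiro \cite{Shapiro} showed that failures of this kind persist for generators with a linear factor of very high multiplicity.

Formula \eqref{eq:Nicklasson} is known for binary forms \cite{GeramitaSchenck} and for $s\le n+2$ \cite{Stanley}. For eight forms in four variables it follows from a theorem of \'Evain \cite{Evain} by Emsalem--Iarrobino duality \cite{EI}. Nicklasson verified further cases by computer, among them $md\le20$ in three variables. The theorems of Nenashev \cite{Nenashev} and Alexander--Hirschowitz \cite{AH} give maximal rank in certain ranges of small coefficient degree; for general forms in such degrees, see also Boij--Dannetun--Lundqvist \cite{BDL}. The closest earlier result is \cite[Theorem~5.5]{DinhHa}: in three variables, if $m$ is a prime power, then \eqref{eq:Nicklasson} holds outside a strip of $2m-2$ consecutive degrees. Our main theorem gives the whole Hilbert series.

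\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{For every $n\ge2$ there is a constant $C(n)$ such that \eqref{eq:Nicklasson} holds for general $G_1,\ldots,G_s\in S_d$ whenever
$$
s>2^n,
\quad
m\ge2,
\quad
d\ge m^{C(n)}.
$$}

The bound on $d$ does not depend on $s$. In three variables the remaining values $s\le4$ are known, and Corollary \ref{cor:ternary} shows that, for each exponent, Nicklasson's conjecture holds for all but finitely many pairs $(s,d)$. We do not treat $n+3\le s\le2^n$, where the critical degree approaches or passes the degree of the Koszul relations. We also do not treat exponents that are large compared with $d$.

\medskip
\noindent\textbf{From Frobenius estimates to exact ranks.}
When $s$ is large, the critical coefficient degree is small compared with $d$. In that range Theorem \ref{thm:small} proves maximal rank directly in characteristic zero.

For the other values of $s$ we first make the problem worse. We specialize the $G_i$ so that their $m$th powers have a large base scheme at one point, which forces a large cokernel and hence a large kernel. The special forms are essentially $u$th powers, where $mu$ lies between two nearby primes $p_-$ and $p_+$. Reduction modulo $p_+$ shows that the cokernel is exactly the forced one, and the two reductions together locate the jets of the syzygies at the base point. The length of the base scheme exceeds all rounding errors, so these conclusions are exact. This is Proposition \ref{prop:special}.

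We then move two generators off the base point. On a finite scheme every unit is an $m$th power, so there the new generators behave like general forms. Lemma \ref{lem:release} shows that they cancel the kernel against the cokernel as far as the dimensions permit.

The input in characteristic $p$ is Proposition \ref{prop:linear}, a maximal-rank statement for general forms whose coefficients lie in prescribed ideals. Its proof rests on Macaulay's theorem and uses no previously known case of Fr\"oberg's conjecture. The Frobenius decomposition and the reduction to two adjacent maps are taken from \cite[Lemma~2.2 and Proposition~5.3]{DinhHa}. Comparison with nearby primes on both sides, combined with restriction to the hyperplanes of inserted linear factors, was used by Wang \cite{Wang} for six quaternary forms, where it leaves a window of undetermined degrees.

\medskip
\noindent\textbf{Varieties of powers and further consequences.}
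Let $V^k_{n,d}\subseteq\PP(S_{kd})$ be the variety of $k$th powers of forms of degree $d$. Dinh--H\`a \cite[Theorem~4.12]{DinhHa} proved that all secant varieties of $V^k_{2,d}$ have the expected dimension when $k\ge3$ and $d\ge2$. Corollary \ref{cor:secants} proves this for every $n$ once $d$ is large. Corollary \ref{cor:WLP} gives the weak Lefschetz property for the quotients in Theorem \ref{thm:main}.

\section{Growth of Hilbert functions and inverse systems}\label{sec:growth}

In this section $\kappa$ is an algebraically closed field of any characteristic, $T=\kappa[x_0,\ldots,x_n]$, and $n=1$ is allowed. Write
$$
r'_j=\binom{j+n-1}{n-1}=\frac{n}{j+n}\,r_j
$$
for the number of monomials of degree $j$ in $x_1,\ldots,x_n$.

\subsection{Two growth estimates}

The first lemma records the consequences of Macaulay's theorem \cite{Macaulay} that we need.

\begin{lemma}\label{lem:Macaulay}
Let $\fa\subseteq T$ be a homogeneous ideal, let $h$ be the Hilbert function of $T/\fa$, and let $0\le j\le D$.
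\begin{enumerate}
\item One has $h(D)/r_D\le h(j)/r_j$.
\item If $j\ge1$ and $\fa_j\ne0$, then
$$
h(D)\le h(j)\,\frac{r_D-r_{D-j}}{r_j-1}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $\fa$ is monomial and $D=j+1$. Give the pair of monomials $(x^c,x_ix^c)$, with $|c|=j$, the weight $c_i+1$. The total weight at a monomial of degree $j$ is $j+n+1$, and at a monomial of degree $j+1$ it is $j+1$. Divisors of a monomial outside $\fa$ lie outside $\fa$. Hence $(j+1)h(j+1)\le(j+n+1)h(j)$, which is (1). This argument is valid in one variable as well.

For (2), Macaulay's theorem allows us to assume that $\fa$ is a lexsegment ideal with $x_0$ the largest variable. Let $b\le j$ be the least exponent of $x_0$ in a monomial of $\fa_j$. Then
$$
h(j)=\sum_{i<b}r'_{j-i}+y\,r'_{j-b}
\quad\text{with }0\le y<1.
$$
Every monomial of degree $D$ divisible by $x_0^{b+1}$ lies in $\fa$. Applying (1) to the ideal of all $g\in\kappa[x_1,\ldots,x_n]$ with $x_0^bg\in\fa$, we obtain
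$$
h(D)\le\sum_{i<b}r'_{D-i}+y\,r'_{D-b}=\Theta(h(j)).
$$
Here $\Theta$ is the continuous piecewise linear function on $[0,r_j-1]$ with $\Theta(0)=0$ whose $i$th piece, for $0\le i<j$, has length $r'_{j-i}$ and slope $r'_{D-i}/r'_{j-i}$. These slopes are nondecreasing in $i$, so $\Theta$ is convex. Since $\Theta(r_j-1)=r_D-r_{D-j}$, assertion (2) follows.
\end{proof}

We apply this to powers of a subspace.

\begin{lemma}\label{lem:powers}
Let $0\ne W\subseteq T_t$ be a subspace of codimension $\rho$. Let $k\ge2$, put $j=kt+(k-1)n$, and let $D\ge j$. Then
$$
\codim\bigl(W^kT_{D-kt},\,T_D\bigr)
\le
\frac{\rho}{r_t}\cdot\frac{r_j}{r_j-1}\,(r_D-r_{D-j}).
$$
\end{lemma}

\begin{proof}
Let $\fb$ be an initial ideal of $(W)$. Every monomial of degree $j$ is uniquely of the form $x^{kc+\beta}$ with $\beta\in\{0,\ldots,k-1\}^{n+1}$, and it lies in the initial ideal of $(W)^k$ if $x^c\in\fb$. Moreover,
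$$
k|c|\ge j-(n+1)(k-1)=kt-(k-1),
$$
so $|c|\ge t$. For each fixed $\beta$, Lemma \ref{lem:Macaulay}(1) shows that the proportion of exponents $c$ with $x^c\notin\fb$ is at most $\rho/r_t$. Thus $(W)^k$ has codimension at most $\rho r_j/r_t$ in degree $j$. Now apply Lemma \ref{lem:Macaulay}(2).
\end{proof}

\subsection{Inverse systems of general forms}

For $0\ne\psi\in T_E^*$, let $\Ann(\psi)$ be the ideal whose degree-$i$ piece is $\{g\in T_i:\psi(gT_{E-i})=0\}$, and let $h_\psi$ be the Hilbert function of $T/\Ann(\psi)$. Then $h_\psi(i)$ is the rank of the catalecticant pairing $T_i\times T_{E-i}\to\kappa$. In particular, $h_\psi(i)=h_\psi(E-i)\ge1$ for $0\le i\le E$.

The point of the next proposition is that its hypothesis can hold in degrees where the general forms alone are too few to span.

\begin{proposition}\label{prop:inverse}
Let $E,t,e_1,\ldots,e_s$ be positive integers and put $j=2t+n$. Assume that $j\le E$, that $0\le E-e_i\le t$ for all $i$, and that
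\begin{equation}\label{eq:inverse-hyp}
\sum_{i=1}^sr_{E-e_i}\ge\frac{r_j}{r_j-1}\,(r_E-r_{E-j}).
\end{equation}
Then general forms $\Gamma_i\in T_{e_i}$ have the following properties.
\begin{enumerate}
\item $(\Gamma_1,\ldots,\Gamma_s,H)_E=T_E$ for every nonzero form $H$ of degree at most $t$.
\item If also $\sum_ir_{E-e_i}\ge r_E$, then $(\Gamma_1,\ldots,\Gamma_s)_E=T_E$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\le\rho\le r_t$, let $Z_\rho\subseteq\PP(T_E^*)$ be the locus where $h_\psi(t)=\rho$. Suppose that $\rho<r_t$, take $[\psi]\in Z_\rho$, and put $W=\Ann(\psi)_t$. A tangent vector to a locus of pairings of constant rank vanishes on the product of the left and right kernels; for catalecticants, see \cite{IK}. Hence the Zariski tangent space at $\psi$ to the cone over $Z_\rho$ annihilates
$$
\Ann(\psi)_t\cdot\Ann(\psi)_{E-t}\supseteq W^2T_{E-2t}.
$$
Lemma \ref{lem:powers} and \eqref{eq:inverse-hyp} bound the dimension of this cone, and after projectivizing we get
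\begin{equation}\label{eq:strata}
\dim Z_\rho<\frac{\rho}{r_t}\sum_ir_{E-e_i}.
\end{equation}
Under the additional hypothesis in (2), this inequality also holds for $\rho=r_t$.

For $[\psi]\in Z_\rho$, the tuples with all $\Gamma_i\in\Ann(\psi)$ form a linear space of codimension
$$
\sum_ih_\psi(e_i)=\sum_ih_\psi(E-e_i)\ge\frac{\rho}{r_t}\sum_ir_{E-e_i},
$$
by Lemma \ref{lem:Macaulay}(1). Whenever \eqref{eq:strata} holds, a general tuple therefore annihilates no point of $Z_\rho$. This proves (2). It also proves (1), because $H\in\Ann(\psi)$ forces $h_\psi(t)<r_t$.
\end{proof}

\section{Coefficients of small degree}\label{sec:small}

We return to characteristic zero. The next proof follows the pattern of the contact-locus arguments for secant varieties \cite{ChiantiniCiliberto}. If $\Phi_t$ has both a kernel and a cokernel, then the generators can move while an element of the dual of the cokernel stays fixed. Differentiating along this motion $m$ times gives too many conditions.

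\begin{theorem}\label{thm:small}
Let $m\ge1$, $t\ge0$, and $d\ge n(m+4)(t+n)$. Then, for every $s$ and general $G_1,\ldots,G_s\in S_d$, the map $\Phi_t$ has maximal rank.
\end{theorem}

\begin{proof}
Put $D=md+t$, and let $\mathcal U\subseteq S_d^s$ be the open set on which the rank of $\Phi_t$ is largest. Suppose that on $\mathcal U$ the map is not injective and has a cokernel of dimension $c\ge1$. The equations
$$
\varphi(G_i^mH)=0
\quad(1\le i\le s,\ H\in S_t)
$$
define a vector subbundle $\mathcal I\subseteq\mathcal U\times S_D^*$ of rank $c$. Its tangent space at $(\mathbf G,\varphi)$ consists of the $(B_1,\ldots,B_s,\varphi')$ with
\begin{equation}\label{eq:tangent}
\varphi'(G_i^mH)+m\,\varphi(G_i^{m-1}HB_i)=0
\quad(1\le i\le s,\ H\in S_t).
\end{equation}
Let $W_i\subseteq S_t$ and $V_i\subseteq S_d$ be the two kernels of the pairing $(H,B)\mapsto\varphi(G_i^{m-1}HB)$. By symmetry, these pairings have the same rank $\rho$ at a general point of $\mathcal I$.

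Every tuple $(B_i)_i$ occurs in some tangent vector. Summing \eqref{eq:tangent} over the entries of a syzygy $(H_i)_i\in\ker\Phi_t$ thus shows that $H_i\in W_i$ for all $i$. Hence $\rho<r_t$.

Let $Y\subseteq S_D^*$ be the closure of the image of $\mathcal I$. By generic smoothness, there is a dense open set $\mathcal I^\circ\subseteq\mathcal I$ that maps smoothly to the smooth locus of $Y$. We may assume that on $\mathcal I^\circ$ all the pairings have rank $\rho$ and $G_1\ne0$. By \eqref{eq:tangent}, the fibers of $\mathcal I^\circ\to Y$ have tangent space $\bigoplus_iV_i$, so
$$
\dim Y=c+s\rho.
$$

Fix $(\mathbf G,\varphi)\in\mathcal I^\circ$, and let $\Pi\subseteq S_D$ be the annihilator of the tangent space to $Y$ at $\varphi$. It has codimension $c+s\rho$. By \eqref{eq:tangent}, the inclusion $G_1^mW_1\subseteq\Pi$ holds at every point of the fiber of $\mathcal I^\circ$ over $\varphi$. This fiber is smooth, and the spaces $W_1$ form a vector bundle on it.

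Write $G,V,W$ for $G_1,V_1,W_1$ at the fixed point. Given $0\le j\le m$, forms $B_1,\ldots,B_j\in V$, and $H\in W$, we can choose formal power series
$$
G(z)=G+z_1B_1+\cdots+z_jB_j+\cdots,
\quad
H(z)=H+\cdots
$$
such that all coefficients of $G(z)^mH(z)$ lie in $\Pi$. The coefficient of $z_1\cdots z_j$ is congruent to
$$
\frac{m!}{(m-j)!}\,G^{m-j}B_1\cdots B_jH
$$
modulo $G^{m-j+1}$. Filter $S_D$ by the subspaces $G^{m-j}S_{jd+t}$, for $0\le j\le m$. We have shown that the $j$th graded piece of $\Pi$ contains the image of $G^{m-j}V^jW$. Since $V\supseteq WS_{d-t}$, it follows that
$$
c+s\rho\le\rho+\sum_{j=1}^m\codim\bigl(W^{j+1}S_{j(d-t)},\,S_{jd+t}\bigr).
$$

Lemma \ref{lem:powers} applies to each summand because $t+n\le d$. Consecutive values of $r_i$ with $i\le D$ differ by at most $r'_D$, so the $j$th summand is at most $2(\rho/r_t)(j+1)(t+n)r'_D$. Also $r_t\le(t+n)r'_D$ and $r'_D\le nr_D/(md)$. Therefore
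$$
c+s\rho
\le\frac{\rho}{r_t}(m^2+3m+1)(t+n)\,r'_D
\le\frac{\rho\,r_D}{r_t}\cdot\frac{n(m+4)(t+n)}{d}
\le\frac{\rho\,r_D}{r_t}.
$$
As $r_D-sr_t\le c$, this gives $c\le(\rho/r_t)(r_D-sr_t)\le(\rho/r_t)\,c<c$, a contradiction.
\end{proof}

\section{General forms with prescribed coefficient ideals}\label{sec:linear}

In this section $T=\kappa[x_0,\ldots,x_n]$ again has arbitrary characteristic, and $n\ge2$. Let $s>2^n$ and put
$$
\lambda=s^{1/n},
\quad
\fp=(x_1,\ldots,x_n).
$$
Fix linear forms $y_1,\ldots,y_s\in\fp$, any $n$ of which are linearly independent. The following statement is the one to which Frobenius will be applied.

\begin{proposition}\label{prop:linear}
There is a constant $\epsilon>0$, depending only on $n$, with the following property. Let $E,a,e_1,\ldots,e_s$ be positive integers such that
$$
s^2a\le\epsilon E,
\quad
\left|E-e_i-\frac E\lambda\right|\le a
\quad(1\le i\le s).
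$$
Let $\fc_1,\ldots,\fc_s\subseteq T$ be homogeneous ideals generated in degrees at most $a$, with $y_i^a\in\fc_i$, and put $\fq=\fc_1+\cdots+\fc_s$. Then, for general $\Gamma_i\in T_{e_i}$, the map
\begin{equation}\label{eq:linear-map}
\bigoplus_{i=1}^s(\fc_i)_{E-e_i}\longrightarrow\fq_E,
\quad
(H_i)_i\longmapsto\sum_iH_i\Gamma_i
\end{equation}
has maximal rank.
\end{proposition}

\begin{proof}
Put
$$
\alpha=sa,
\quad
E'=E-(n+1)\alpha,
\quad
t=\lfloor E/\lambda\rfloor+a.
$$
For $I\subseteq\{1,\ldots,s\}$, write $(y_I)=(y_i:i\in I)$ and $f_I=\prod_{i\notin I}y_i^a$. We first show that, if $\epsilon$ is small enough, general $\Gamma_i$ satisfy
\begin{align}
T_{E'}&\subseteq(\Gamma_1,\ldots,\Gamma_s,H)
&&\text{for every form $H\ne0$ of degree at most $t$},\label{eq:with-H}\\
T_{E'}&\subseteq(\Gamma_i:i\notin I)+(y_I)
&&\text{whenever }1\le|I|\le n-1.\label{eq:restricted}
\end{align}

Let $g=|I|\le n-1$ and $n'=n-g$. We apply Proposition \ref{prop:inverse} in degree $E'$ to the $s-g$ forms $\Gamma_i$, $i\notin I$, in the polynomial ring $T/(y_I)$. In the estimates below, $r_j$ refers to this ring, and implied constants depend only on $n$. Since
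$$
(2^n+1)^{1/n}\le\lambda\le s,
\quad
1\le\alpha\le\epsilon E/\lambda,
$$
we have $0\le E'-e_i\le t$ and $j:=2t+n'\le E'$ for small $\epsilon$. Moreover, $r_j/(r_j-1)=1+O(\epsilon)$. After division by $E^{n'}/n'!$, the three quantities
$$
\sum_{i\notin I}r_{E'-e_i},
\quad
r_{E'},
\quad
r_{E'-j}
$$
are equal, up to factors $1+O(\epsilon)$, to
$$
\lambda^g\left(1-\frac gs\right),
\quad
1,
\quad
\left(1-\frac2\lambda\right)^{n'},
$$
respectively. The last number is bounded below by a positive constant depending only on $n$. For $g=0$ this gives \eqref{eq:inverse-hyp}, and hence \eqref{eq:with-H}. For $g\ge1$ the first number is at least $3/2$, because $g/s\le(n-1)/2^n\le1/4$. Then both hypotheses of Proposition \ref{prop:inverse}(2) hold, and \eqref{eq:restricted} follows.

Choose the $\Gamma_i$ so that, in addition, $\Gamma_i\notin\fp$ and the rank of \eqref{eq:linear-map} is as large as possible. Set
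$$
J=\sum_i\Gamma_i\fc_i,
\quad
Q=\fq/J,
\quad
Q_I=Q/(y_I)Q.
$$
We claim that, for $1\le|I|\le n$,
\begin{equation}\label{eq:QI}
(Q_I)_N=0
\quad\text{for all }N\ge E-|I|\alpha.
\end{equation}
If $|I|=n$, then $(y_I)=\fp$. Since $\Gamma_i$ is a nonzero multiple of $x_0^{e_i}$ modulo $\fp$, we have $x_0^{e_i}\fc_i\subseteq\fp\fq+J$. Thus $Q_I$ vanishes from degree $\max_ie_i+a$ onward, and this degree is at most $E-n\alpha$ for small $\epsilon$.

Now let $0\le|I|<n$, assume \eqref{eq:QI} for sets with one more element, and let $N\ge E-|I|\alpha$. Multiplication by each $y_i$, $i\notin I$, maps onto every graded piece of $Q_I$ of degree at least $N-\alpha$. As $\deg f_I\le\alpha$, we obtain
\begin{equation}\label{eq:divisible}
(Q_I)_N=f_I\,(Q_I)_{N-\deg f_I}.
\end{equation}
The right side is spanned by the classes of products $f_Iqw$, where $q\in\fq$ has degree at most $a$ and $w$ is a form of degree at least $E'$. Suppose that $I\ne\varnothing$. Since $f_I\in\fc_i$ for $i\notin I$, inclusion \eqref{eq:restricted} puts every such product in $J+(y_I)\fq$. This proves \eqref{eq:QI} by descending induction.

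Finally, suppose that \eqref{eq:linear-map} is not injective, and let $H=H_i\ne0$ be an entry of an element of its kernel. If a map $M$ has the largest rank in a linear space of maps over an infinite field, then every map in that space sends $\ker M$ into the image of $M$; see \cite{Flanders}. Applying this to the maps in which only $\Gamma_i$ is nonzero gives $HT_{e_i}\subseteq J_E$. Since $\deg H\le t$ and $f_\varnothing$ lies in all the ideals $\fc_1,\ldots,\fc_s$, inclusion \eqref{eq:with-H} yields
$$
f_\varnothing T_{E-\alpha}\subseteq J_E+HT_{e_i}=J_E.
$$
By \eqref{eq:divisible} with $I=\varnothing$ and $N=E$, we conclude that $Q_E=0$. Thus \eqref{eq:linear-map} is surjective.
\end{proof}

\section{Powers of general forms and Nicklasson's conjecture}\label{sec:main}

We keep the notation $\lambda=s^{1/n}$ and $\fp=(x_1,\ldots,x_n)$. To an integer $L\ge2$ we attach
\begin{equation}\label{eq:local-data}
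\fa=(x_1^L,\ldots,x_n^L),
\quad
l=\lfloor L/2\rfloor,
\quad
w=n(L-1)-l+1.
\end{equation}
The ideal $\fa$ defines the base scheme that will be created and then released.

\subsection{Comparison with two Frobenius powers}

We first construct special generators for which two restrictions of $\Phi_t$ have maximal rank.

\begin{proposition}\label{prop:special}
There is a constant $C$, depending only on $n$, with the following property. Let $m\ge2$, $d\ge m^C$, and suppose that the integers $s,t$ satisfy
$$
2<\lambda\le1+2nm(m+4),
\quad
\left|t-\frac{md}{\lambda-1}\right|\le n+1.
$$
Put $D=md+t$. Then there are an integer $L\ge2$ with $nL\le\min\{d,t\}$ and forms $G_1,\ldots,G_s\in S_d$ such that $G_i^m\in\fa$ for all $i$, $G_{n+1},G_{n+2}\in\fa$, and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi_t$ maps $\{(H_i)_i:H_{n+1}\in\fa+\fp^w\}$ onto $\fa_D$;
\item $\Phi_t$ is injective on $\{(H_i)_i:H_{n+1}\in\fa,\ H_{n+2}\in\fp^l\}$.
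\end{enumerate}
\end{proposition}

\begin{proof}
The constant in $O(\cdot)$ will depend only on $n$. The constant in $O^*(\cdot)$ will be bounded by a power of $m$ whose exponent depends only on $n$. For instance, $s=O^*(1)$ and $d=O^*(t)$. Since $m\ge2$, an inequality of the form $O^*(d^{\theta}\log d)<d^{\theta'}$, with $\theta<\theta'$ depending only on $n$, holds once $C$ is large enough. We use finitely many such inequalities without further comment.

\smallskip
\emph{The special forms.}
The interval $[\sqrt d,2\sqrt d]$ contains at least a constant times $\sqrt d/\log d$ primes. Looking at every $m$th one, we find two of them, $p_-$ and $p_+$, with
$$
m\le p_+-p_-=O(m\log d).
$$
Choose an integer $u$ with $p_-\le mu\le p_+$. Put $\gamma=1/(4n)$, and choose integers $b$ and $b'$, both congruent to $d$ modulo $u$, with
$$
d^{1-\gamma}\le b<d^{1-\gamma}+u,
\quad
L=mb,
\quad
nL\le b'<nL+u.
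$$
Then $nL\le b'<\min\{d,t\}$. Set $b_i=b$ and $y_i=x_i$ for $i\le n$. For $i>n$, set
$$
b_i=b',
\quad
y_i=\sum_{\nu=1}^n\frac{x_\nu}{i-\nu}.
$$
By Cauchy's determinant formula, any $n$ of the $y_i$ are independent in every characteristic larger than $s$, in particular in characteristics $p_\pm$. Define
$$
G_i=y_i^{b_i}\Gamma_i^u,
\quad
\Gamma_i\in S_{e_i},
\quad
e_i=\frac{d-b_i}{u}.
$$
Then $G_i^m\in\fa$ for $i\le n$, and $G_i\in\fp^{nL}\subseteq\fa$ for $i>n$.

The spaces in (a) and (b) have monomial bases, and the matrices of the two maps have entries that are polynomials over $\ZZ[1/s!]$ in the coefficients of the $\Gamma_i$. Each of (a) and (b) asks that some maximal minor be nonzero. Both will therefore hold for general $\Gamma_i$ over $\kk$ if we verify (b) over $\overline{\mathbb F}_{p_-}$ and (a) over $\overline{\mathbb F}_{p_+}$.

\smallskip
\emph{The Frobenius decomposition.}
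Let $p\in\{p_-,p_+\}$ and $T=\overline{\mathbb F}_p[x_0,\ldots,x_n]$. Put
$$
a_i=\lfloor mb_i/p\rfloor\ \text{ if }p=p_-,
\qquad
a_i=\lceil mb_i/p\rceil\ \text{ if }p=p_+,
$$
and let $\fq=(x_1^{a_1},\ldots,x_n^{a_1})$. We have $a_i=O^*(d^{1/2-\gamma})$, $a_1\ge d^{1/2-\gamma}/2$, and $a_i\ge na_1$ for $i>n$.

We shall use ideals $\fc_i=y_i^{a_i}\fb_i$, where $\fb_i$ is generated by monomials in $x_1,\ldots,x_n$, contains $\fp^{na_1}$, and equals $T$ for $i\le n$. Then $\sum_i\fc_i=\fq$. Let $\ell_i$ be the number of monomials in $x_1,\ldots,x_n$ outside $\fb_i$. Consider
\begin{equation}\label{eq:Frobenius-map}
\bigoplus_{i=1}^s(\fc_i^{[p]})_{D-pe_i}\longrightarrow(\fq^{[p]})_D,
\quad
(\widetilde H_i)_i\longmapsto\sum_i\widetilde H_i\Gamma_i^p.
\end{equation}
For any ideal $\fc$, the elements of $\fc^{[p]}$ are uniquely of the form $\sum_\beta x^\beta h_\beta^p$, with $h_\beta\in\fc$ and $\beta\in\{0,\ldots,p-1\}^{n+1}$. Hence \eqref{eq:Frobenius-map} is a direct sum of Frobenius twists of the maps \eqref{eq:linear-map}, taken in the integer degrees
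$$
E=\frac{D-|\beta|}{p}=\frac Dp+O(1).
$$
These degrees satisfy $\sqrt d/2\le E=O^*(\sqrt d)$.

Since $e_i\le m\sqrt d$, we have $pe_i=m(d-b_i)+O^*(\sqrt d\log d)$. The hypothesis on $t$ gives $t=D/\lambda+O(1)$. Consequently,
\begin{equation}\label{eq:balanced}
E-e_i-a_i=\frac tp+O^*(\log d)=\frac E\lambda+O^*(\log d).
\end{equation}
Thus Proposition \ref{prop:linear} applies with $a=2a_s$, and for general $\Gamma_i$ every summand of \eqref{eq:Frobenius-map} has maximal rank. By \eqref{eq:balanced} and $s=\lambda^n$, the dimension of the source of a summand minus the dimension of its target is
\begin{equation}\label{eq:index}
\sum_i\bigl(r_{E-e_i-a_i}-\ell_i\bigr)-(r_E-a_1^n)
=
a_1^n-\sum_i\ell_i+O^*\bigl(d^{n/2-1/2}\log d\bigr).
\end{equation}
On the other hand, $l/p\ge d^{1/2-\gamma}/4$. If $l'=l/p+O(1)$, then $r_{l'}$ is at least $d^{n/2-1/4}$ times a positive constant depending only on $n$. Hence $r_{l'}$ exceeds the error term in \eqref{eq:index}.

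\smallskip
\emph{Proof of} (b).
Take $p=p_-$, put $l'=\lfloor l/p\rfloor-n-1$, and set
$$
\fb_{n+1}=\fq,
\quad
\fb_{n+2}=\fp^{l'+1},
\quad
\fb_i=T\text{ otherwise}.
$$
Then $a_1^n-\sum_i\ell_i=-r_{l'}$, so \eqref{eq:index} is negative for every $E$, and \eqref{eq:Frobenius-map} is injective. We have $\fa\subseteq\fq^{[p]}$ and $\fp^l\subseteq(\fp^{l'+1})^{[p]}$. If $(H_i)_i$ is a syzygy in the subspace of (b), then
$$
\widetilde H_i=y_i^{mb_i}\Gamma_i^{mu-p}H_i\in\fc_i^{[p]}
$$
defines an element of the kernel of \eqref{eq:Frobenius-map}. Hence all $H_i$ vanish.

\smallskip
\emph{Proof of} (a).
Take $p=p_+$ and set
$$
\fb_{n+1}=\fq+\fp^{\lceil w/p\rceil},
\quad
\fb_i=T\text{ otherwise}.
$$
The integer $l'=n(a_1-1)-\lceil w/p\rceil$ equals $l/p+O(1)$, and in particular $0\le l'<a_1$. Counting the monomials of degree at least $\lceil w/p\rceil$ outside $\fq$ gives $a_1^n-\sum_i\ell_i=r_{l'}$. So \eqref{eq:index} is positive for every $E$, and \eqref{eq:Frobenius-map} is surjective.

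Since $p\ge mu$ and $pa_i\ge mb_i$, we have $\Gamma_i^p\fc_i^{[p]}\subseteq G_i^m\fb_i^{[p]}$. Also $\fb_{n+1}^{[p]}\subseteq\fa+\fp^w$. The image of the subspace in (a) therefore contains $(\fq^{[p]})_D$, and hence $(\fp^M)_D$, where $M=npa_1\le t$.

For $i\le n$, the general form $\Gamma_i$ is not in $\fp$. Multiplication by $\Gamma_i^{mu}$ thus maps $T_t$ onto $(T/\fp^M)_{D-L}$, which gives
$$
x_i^LT_{D-L}\subseteq G_i^mT_t+(\fp^M)_D.
$$
It follows that the image is all of $\fa_D$.
\end{proof}

\subsection{Releasing the base point}

Let $A=\kk[x_1,\ldots,x_n]/(x_1^L,\ldots,x_n^L)$, with maximal ideal $\fn$, and let $l,w$ be as in \eqref{eq:local-data}. Conditions (a) and (b) leave the kernel of $\Phi_t$ largely undetermined. The next lemma shows that they are nevertheless sufficient. Its last step is the acyclic matching principle of Alon--Fan--Kleitman--Losonczy \cite{AFKL}.

\begin{lemma}\label{lem:release}
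Let $U\subseteq A\oplus A$ be a $\kk$-subspace such that
\begin{enumerate}
\item the first projection induces a surjection $U\to A/\fn^w$;
\item $U\cap(0\oplus\fn^l)=0$.
\end{enumerate}
Then, for general $v\in A$, the map $\mu_v(f,f')=f+vf'$ has maximal rank as a map $U\to A$.
\end{lemma}

\begin{proof}
Assign the degree $|c|$ to the basis vector $(x^c,0)$ and the degree $w+|h|$ to $(0,x^h)$. Put $\xi(c)=\sum_\nu c_\nu L^{\nu-1}$ and $N=2L^n$. For $z\in\kk^*$, let $\sigma_z$ be the automorphism of $A$ given by $x^c\mapsto z^{N|c|+\xi(c)}x^c$, and let $z$ act on $A\oplus A$ by
$$
z\cdot(f,f')=\bigl(\sigma_zf,\;z^{Nw+L^n}\sigma_zf'\bigr).
$$
The basis vectors have distinct weights, and a vector of smaller degree has smaller weight. Hence $U_0=\lim_{z\to0}z\cdot U$ is spanned by the terms of lowest weight of the elements of $U$. Write
$$
U_0=\langle x^c:c\in P\rangle\oplus\langle x^h:h\in R\rangle.
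$$
We have $\mu_v(z\cdot(f,f'))=\sigma_z\mu_{v'}(f,f')$ with $v'=z^{Nw+L^n}\sigma_z^{-1}v$. By semicontinuity, it therefore suffices to find one $v$ for which $\mu_v$ has maximal rank on $U_0$.

By (1), every $c$ with $x^c\ne0$ and $|c|<w$ belongs to $P$. Since $w+l>n(L-1)$, an element whose lowest term is $(0,x^h)$ with $|h|\ge l$ lies in $0\oplus\fn^l$. By (2), every $h\in R$ thus has $|h|<l$.

The map $\mu_v$ is the identity on the first summand of $U_0$, so it remains to consider the induced map
$$
\langle x^h:h\in R\rangle\longrightarrow A/\langle x^c:c\in P\rangle.
$$
If $x^c\ne0$ and $c\notin P$, then $|c|\ge w$, and so every coordinate of $c$ is at least $L-l\ge l$. Hence $x^h$ divides $x^c$ for every $h\in R$. Writing $v=\sum_av_ax^a$, the induced map has the matrix $(v_{c-h})_{c\notin P,\,h\in R}$, in which every entry is a coordinate of $v$.

Substitute $v_a=\zeta^{\xi(a)^2}$, with $\zeta$ an indeterminate. Up to a power of $\zeta$, the minor with rows $c_1,\ldots,c_k$ and columns $h_1,\ldots,h_k$ becomes
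$$
\sum_{\pi\in\mathfrak S_k}\operatorname{sgn}(\pi)\,\zeta^{-2\sum_i\xi(c_{\pi(i)})\xi(h_i)}.
$$
The integers $\xi(c_i)$ are distinct, and so are the $\xi(h_i)$. By the rearrangement inequality, exactly one permutation attains the smallest exponent. Every minor is therefore a nonzero polynomial in $v$, and the lemma follows.
\end{proof}

\subsection{The Hilbert series}

We now combine the two ranges of $s$.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $C(n)$ with the following property. If $s>2^n$, $m\ge2$, and $d\ge m^{C(n)}$, then general $G_1,\ldots,G_s\in S_d$ satisfy
$$
\Hilb_{S/(G_1^m,\ldots,G_s^m)}(z)
=
\left[\frac{(1-z^{md})^s}{(1-z)^{n+1}}\right]_+,
$$
and $\Phi_t$ has maximal rank for every $t$.
\end{theorem}

\begin{proof}
Let $\tau=\min\{t\ge0:sr_t\ge r_{md+t}\}$. The ratio
$$
\frac{r_{md+t}}{r_t}=\prod_{i=1}^n\left(1+\frac{md}{t+i}\right)
$$
decreases with $t$. Comparing it with the $n$th powers of its smallest and largest factors gives
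$$
\frac{md}{\lambda-1}-n\le\tau<\frac{md}{\lambda-1}<md.
$$
Thus the predicted series has coefficient $r_{md+t}-sr_t$ in degree $md+t$ for $0\le t<\tau$, and vanishes from degree $md+\tau$ onward. Injectivity of $\Phi_t$ passes to smaller $t$, and surjectivity to larger $t$. So it is enough to prove that $\Phi_t$ has maximal rank for the nonnegative values $t\in\{\tau-1,\tau\}$.

If $\lambda>1+2nm(m+4)$, then $\tau<d/(2n(m+4))$. Theorem \ref{thm:small} then applies as soon as $d\ge2n^2(m+4)$.

Otherwise, fix $t\in\{\tau-1,\tau\}$, put $D=md+t$, and take $L$ and $G_1,\ldots,G_s$ from Proposition \ref{prop:special}. Write $F\mapsto\overline F$ for the map $S\to A$ that sets $x_0=1$. In degree $j$ its kernel is $\fa_j$, and it is surjective for $j\in\{t,d,D\}$.

Let $U=\ker\Phi_t$. By (b), the map
$$
U\longrightarrow A\oplus A,
\quad
(H_i)_i\longmapsto(\overline H_{n+1},\overline H_{n+2})
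$$
is injective, and its image satisfies condition (2) of Lemma \ref{lem:release}. For any $H\in S_t$, the form $HG_{n+1}^m$ lies in $\fa_D$. By (a), it is the image of a tuple whose entry in position $n+1$ lies in $\fa+\fp^w$. Subtracting, we obtain an element of $U$ whose entry in that position is congruent to $H$ modulo $\fa+\fp^w$. This is condition (1).

By Lemma \ref{lem:release}, there is a unit $v\in A$ such that
$$
\Psi:S_t^s\longrightarrow A,
\quad
(H_i)_i\longmapsto\overline H_{n+1}+v\overline H_{n+2}
$$
has maximal rank on $U$. Since $\kk$ is algebraically closed of characteristic zero, $v$ has an $m$th root in $A$. Choose $B\in S_d$ with $\overline B^{\,m}=v$. For $\eta\in\kk$, let $\Phi^\eta$ be the map obtained from $\Phi_t$ by replacing $G_{n+1}$ and $G_{n+2}$ with
$$
G_{n+1}+\eta x_0^d
\quad\text{and}\quad
G_{n+2}+\eta B.
$$
Because $G_{n+1}$, $G_{n+2}$, and all $G_i^m$ lie in $\fa$, the composite of $\Phi^\eta$ with $S_D\to A$ is exactly $\eta^m\Psi$.

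Fix a linear projection $\operatorname{pr}:S_D\to\fa_D$. For $\eta\ne0$, the map $\Phi^\eta$ has the same rank as
$$
(\operatorname{pr}\circ\,\Phi^\eta,\Psi):S_t^s\longrightarrow\fa_D\oplus A.
$$
At $\eta=0$ the first component is surjective with kernel $U$. The rank of this pair at $\eta=0$ is therefore
$$
\dim_\kk\fa_D+\rank\Psi|_U
=
\dim_\kk\fa_D+\min\{\dim_\kk U,\dim_\kk A\}
=
\min\{sr_t,r_D\}.
$$
By semicontinuity, $\Phi^\eta$ has maximal rank for general $\eta$. Hence $\Phi_t$ has maximal rank for a general tuple in $S_d^s$.
\end{proof}

In three variables the theorem covers every number of generators not settled by the strong Lefschetz property.

\begin{corollary}\label{cor:ternary}
In three variables, Nicklasson's conjecture holds for every $s$ whenever $m\ge2$ and $d\ge m^{C(2)}$. For each fixed $m$, it holds for all but finitely many pairs $(s,d)$.
\end{corollary}

\begin{proof}
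The case $s\le4$ is \cite[Proposition~5.4]{DinhHa}, and the case $s\ge5$ is Theorem \ref{thm:main}. For each of the finitely many remaining values of $d$, the conjecture holds when $s\ge r_{md}$, because $m$th powers of forms of degree $d$ span $S_{md}$.
\end{proof}

\section{Further consequences}\label{sec:further}

We close with two applications of the main theorem.

\subsection{Varieties of powers}

Partial nondefectivity ranges for $V^k_{n,d}$ in any number of variables were obtained in \cite{BlomenhoferCasarotti,CasarottiPostinghel}. For $d$ large, the first secant variety that fills the ambient space has order $k^n$, by Fr\"oberg--Ottaviani--Shapiro \cite{FOS}. The next corollary determines the dimensions of all the lower secant varieties.

\begin{corollary}\label{cor:secants}
Let $k\ge3$ and $d\ge\max\{3n,(k-1)^{C(n)}\}$. Then, for every $s\ge1$, the $s$th secant variety of $V^k_{n,d}$ has dimension
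$$
\min\left\{s\binom{d+n}{n},\binom{kd+n}{n}\right\}-1.
$$
\end{corollary}

\begin{proof}
By Terracini's lemma, we must show that $\Phi_d$ has maximal rank for $m=k-1$. For $s>2^n$ this is Theorem \ref{thm:main}. Since $d\ge3n$, we have $r_{kd}/r_d\ge(5/2)^n\ge2^n+1$. Thus $\Phi_d$ is injective for $s=2^n+1$, and hence for all smaller $s$.
\end{proof}

\subsection{The weak Lefschetz property}

We may assume that $C(n)$ is nondecreasing in $n$. The theorem then applies to a general hyperplane section as well.

\begin{corollary}\label{cor:WLP}
Under the hypotheses of Theorem \ref{thm:main}, let $R=S/(G_1^m,\ldots,G_s^m)$. Then multiplication $R_{D-1}\to R_D$ by a general linear form has maximal rank for every $D$.
\end{corollary}

\begin{proof}
It suffices to treat the linear form $x_n$ and the degrees $D=md+t$ with $0\le t<md$. The cokernel is $(R/x_nR)_D$, and $R/x_nR$ is a quotient by $m$th powers of $s$ general forms in $n$ variables. By Theorem \ref{thm:main}, or by \cite{GeramitaSchenck} if $n=2$, the cokernel has dimension $\max\{0,r'_D-sr'_t\}$.

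If this number is zero, the map is surjective. Otherwise $s<r'_D/r'_t\le r_D/r_t$, so $\Phi_t$ is injective, as are the maps of smaller coefficient degree. Then
$$
\dim_\kk R_D-\dim_\kk R_{D-1}=r'_D-sr'_t,
$$
which is the dimension of the cokernel. Hence the map is injective.
\end{proof}

\end{document}
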